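\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\kk}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
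\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Cones over blown-up manifolds]{Gromov ellipticity of cones over blown-up projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to X_0$ be a birational morphism of projective manifolds whose center has codimension at least $3$ in $X_0$. We show that if $X_0$ is algebraically elliptic, then so are $X$ and the punctured affine cones over $X$. Nothing else is assumed about $X_0$ or about the center. In particular, in dimensions $\ge 3$ ellipticity is preserved by any sequence of blowups of points and infinitely near points. The main tool is a theorem on removable singularities of rational sprays. Centers of codimension $2$ are treated under an additional assumption on $X_0$.
\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

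\section*{Introduction}
We work over an algebraically closed field $\kk$ of characteristic zero, and all bundles and sprays are algebraic. A \emph{spray} on a smooth variety $X$ consists of a vector bundle $p\colon E\to X$ and a morphism $s\colon E\to X$ which agrees with $p$ on the zero section. It is \emph{dominating} if each restriction $s\colon E_x\to X$ is a submersion at the origin. Following Gromov \cite{Gro89}, one calls $X$ \emph{elliptic} if it carries a dominating spray.

An ample line bundle $A$ on a smooth projective variety $X$ of positive dimension defines the \emph{punctured cone}
\[
Y=\Spec\Big(\bigoplus_{k\ge0}H^0(X,A^{\otimes k})\Big)\setminus\{\text{vertex}\},
\]
which is the complement of the zero section in $A^{-1}$. We do not consider fractional polarizations, for which $Y$ can be singular.

Kaliman and Zaidenberg \cite[Theorem 0.1]{KZ23b} proved that $Y$ is elliptic in two cases. In the first, $X$ is a rational surface. In the second, $X$ results from successive point blowups of a variety $X_0$ of dimension $n\ge3$ which is covered by copies of $\A^n$ (is \emph{of class} $\cA_0$) and has their enhanced curve-orbit property. They asked whether the ellipticity of cones, or a suitable form of the curve-orbit property, persists under blowups with smooth centers.

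We replace both hypotheses on $X_0$ by ellipticity alone, and points by arbitrary centers of codimension $\ge3$. The \emph{center} of a birational morphism $X\to X_0$ is the smallest closed subset of $X_0$ outside which it is an isomorphism. We say that $X_0$ has the \emph{complete-orbit property} if every closed point $x$ has a neighborhood $V$ with morphisms $f_i\colon V\times\PP^1\to X_0$ such that $f_i(z,0)=z$ and the vectors $\partial_tf_i(x,0)$ span $T_xX_0$.

\begin{thm}\label{mthm}
Let $\pi\colon X\to X_0$ be a birational morphism of smooth projective varieties of positive dimension, with center $Z$. Then $X$ and all punctured cones over $X$ are elliptic in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $X_0$ is elliptic and $\codim Z\ge3$;
\item $X_0$ has the complete-orbit property and $Z$ is arbitrary.
\end{enumerate}
In case {\rm(b)} the variety $X$ has the complete-orbit property as well.
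\end{thm}

The main assertion is (a). There $Z$ may be singular and in any position, and $\pi$ need not be a composition of smooth blowups. The base of an elliptic punctured cone is elliptic \cite[Proposition 2.1]{KZ23b}. So (a) answers the question about cones in the affirmative for all centers of codimension $\ge3$. Part (b) supplies a form of the curve-orbit property that survives every blowup.

The behavior of ellipticity under birational modifications is a problem of Gromov \cite[3.5.E$'''$]{Gro89}; see the survey \cite{Zai24}. The known results require some special structure on $X_0$. Smooth blowups are elliptic when $X_0$ is of class $\cA_0$ \cite{LT17}, locally stably flexible \cite{KKT18}, or complete and uniformly rational \cite{AKZ24}. In the last case the punctured cones are elliptic too, see \cite{AKZ24,Kal24}. Banecki \cite{Ban24} established the ellipticity of all smooth projective retract rational varieties. Smooth cubic hypersurfaces and quartic double spaces of dimension $\ge2$ are elliptic together with their punctured cones \cite{KZ24,DKZ26}. For an arbitrary elliptic complex variety, Kusakabe \cite{Kus20} showed that smooth blowups have the weaker, analytic Oka property.

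We have not been able to settle the remaining case.

\medskip
\noindent{\bf Question.} \emph{Does Theorem \ref{mthm}{\rm(a)} hold for centers of codimension $2$?}
\medskip

By \cite[Theorem 1.2]{Kus22} and \cite[Appendix A]{KZ23b}, Theorem \ref{mthm} has the following consequence.

\begin{cor}
A punctured cone $Y$ as in Theorem \ref{mthm} is the image of a morphism $\A^{\dim Y+1}\to Y$, and the monoid $\End(Y)$ acts $k$-transitively on $Y$ for every $k$.
\end{cor}

A spray on $X_0$ lifts to $X$ only as a rational map. Even if the orbit of a point $x$ avoids $Z$, the orbits of nearby points can meet $Z$ at times tending to infinity, so shrinking the neighborhood of $x$ does not help. Our key result, Theorem \ref{thm:crit}, shows that such singularities can be removed when they have codimension $\ge3$. The idea is to move the base point before applying the spray, in the spirit of Suslin's change of variables in the solution of Serre's problem.

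Section \ref{sec:prelim} introduces rational sprays and contains an interpolation lemma. In Section \ref{sec:cones} we pass from a variety to its cones. Theorem \ref{thm:crit} is proven in Section \ref{sec:rem}, and Theorem \ref{mthm} in Section \ref{sec:blow}. The Appendix proves the form of Gromov's extension lemma that we use.

\section{Preliminaries}\label{sec:prelim}

\begin{nota}\label{nota}
Let $X$ be a smooth variety of dimension $n$ and $x$ be a point of the scheme $X$, \emph{not necessarily closed}. Let $(R,\fm)$ be its local ring and $\kappa$ its residue field. Put $T_x=T_X\otimes\kappa$ and
\[
S=\Spec R,\qquad W=S\times\A^1,\qquad W_0=S\times\{0\},\qquad \Lambda=\{x\}\times\A^1 .
\]
We write $0_x$ for the origin of the closed fiber of $W$ or of $S\times\A^N$, and $\infty_x$ for the point $(x,\infty)$ of $S\times\PP^1$. The letter $p$ denotes projection to the base, and $I(f)$ is the indeterminacy locus of a rational map $f$.
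\end{nota}

The following facts are used throughout.
\begin{enumerate}
\item[(F1)] Polynomial rings over $R$ are factorial. Hence line bundles on open subsets of $S\times\A^N$ are trivial.
\item[(F2)] Let $B\subset W$ be closed and disjoint from $\Lambda$. Then $B$ misses $W_0$, every point of $B$ specializes to $\infty_x$, and the closure of $B$ in $S\times\PP^1$ is finite over $S$. The image $\Delta(B)\subset S$ of this closure satisfies $\codim\Delta(B)=\codim B-1$.
\item[(F3)] A general $c\in\kk^N$ avoids any given proper closed subset of $\A^N$ defined over an extension field of $\kk$. If a locally closed subset of $W\times\A^N$ has codimension $\ge j$, then so does its fiber in $W$ over a general $c\in\kk^N$. To see the latter, take the closure in $X\times\A^1\times\A^N$.
\end{enumerate}
We also use Zariski's Main Theorem in the following form: a separated quasi-finite morphism of Noetherian schemes is a dense open immersion followed by a finite morphism.

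\begin{defi}
A \emph{rational spray at $x$} is a rational map $f\colon W\dashrightarrow X$ which is regular along $\Lambda$ and satisfies $f(z,0)=z$. Its \emph{velocity} is $\partial_tf(0_x)\in T_x$. We call $f$ \emph{regular} if $I(f)=\emptyset$. We call it \emph{complete} if it is regular at $\infty_x$, hence on all of $S\times\PP^1$.
\end{defi}

Let $\Sigma(X)$ be the set of points $x$ at which the velocities of regular sprays do not span $T_x$. It is closed, since a regular spray at $x$ extends over a neighborhood of $x$. Gromov's localization lemma and the equivalence of ellipticity and subellipticity \cite{KZ23a} give the next criterion; see \cite[Lemma 2.5]{KZ24}.

\begin{prop}\label{prop:loc}
A smooth variety $X$ with $\Sigma(X)=\emptyset$ is elliptic.
\end{prop}

The following variant of \cite[3.5.B]{Gro89} is proven in the Appendix.

\begin{prop}\label{prop:ext}
Let $V\subset X$ be the complement of an effective divisor $H$, and let $\iota\colon X\to M$ be a morphism of varieties. Let $F\colon V\times\A^r\dashrightarrow M$ be regular along $V\times\{0\}$ and equal to $\iota$ there. Let $\Gamma\subset V\times\A^r$ be closed and disjoint from $V\times\{0\}$. Put $L=\cO_X(-kH)$ and identify $L^{\oplus r}|_V$ with $V\times\A^r$. If $k\gg0$, then $\Gamma$ is closed in $L^{\oplus r}$, and $F$ is regular and equal to $\iota\circ p$ at all points over $H$.
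\end{prop}

If $X$ is projective, then after shrinking $V$ around a given point we may assume that $L^{-1}$ is very ample. Likewise, an elliptic projective variety has a dominating spray on a bundle $L^{\oplus N}$ with $L^{-1}$ very ample, because any vector bundle is a quotient of such a bundle.

For the next lemma fix a smooth projective variety $X'$ and a bundle $E=L^{\oplus N}$ on it, with $L^{-1}$ very ample. Let $\bar E=E\sqcup E_\infty$ be its fiberwise projective completion. Let $Q\subset\bar E$ be a closed subset of codimension $\ge2$ containing no fiber. Let $U_Q\subset X'$ be the dense open set over which the fibers of $Q$ have codimension $\ge2$. Let $Q'\subset E$ be a closed subset disjoint from the zero section.

\begin{lem}\label{lem:int}
Let $f\colon W\dashrightarrow X'$ be regular along $\Lambda$, with $f(\Lambda)\cap U_Q\ne\emptyset$. Trivialize $f^*L$ on $W\setminus I(f)$. Let $\rho\in R[t]$ be monic and $\gamma$ be a section of $f^*E$ over the scheme $T=\{\rho=0\}$. Let $q\in\kk[t]$ be a general polynomial of sufficiently large degree, and let $\gamma_q\in R[t]^N$ be the remainder of $q\gamma$ modulo $\rho$. Then for general $c\in\kk^N$ the formula
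\[
a_c=(\gamma_q+\rho c)/q
\]
defines a morphism $a_c\colon W\setminus I(f)\to\bar E$ over $f$ such that
\begin{enumerate}[\rm(a)]
\item $a_c|_T=\gamma$, and $a_c(\Lambda\setminus T)$ misses $Q$;
\item $a_c(w)\in E\setminus Q'$ whenever $w$ specializes to $\infty_x$;
\item if $f$ is regular at $\infty_x$, then so is $a_c$, and $a_c(\infty_x)$ lies on the zero section;
\item if $Q\cap E\subset Q'$ and $\gamma(T)$ misses $Q$, then the image of $a_c$ misses $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
The zeros of $q$ on $\Lambda$ lie in $f^{-1}(U_Q)\setminus T$. Hence $q$ is invertible on $T$ and $a_c|_T=\gamma$.

Let $J\subset(\Lambda\setminus T)\times\A^N$ be the set of pairs $(w,c)$ for which $(\gamma_q+\rho c:q)$ is undefined at $w$ or lies in $Q$. If $q(w)\neq0$, then $c\mapsto a_c(w)$ is an isomorphism onto the fiber of $f^*E$. If $q(w)=0$, this map dominates the hyperplane at infinity, which is not contained in $Q$. So all fibers $J_w$ are proper subsets, and the generic one has codimension $\ge2$. Thus $\dim J<N$, and a general $c$ avoids the projection of $J$. The common zero set of $q$ and $\gamma_q+\rho c$ is then finite over $S$ and misses $\Lambda$, so it is empty. Hence $a_c$ is a morphism and (a) holds.

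The sections of $L^{-1}$ define a proper morphism from $E$ to an affine space whose fiber over the origin is the zero section. So there is $\psi\in\cO(E)$ equal to $1$ on the zero section and to $0$ on $Q'$. As $\codim I(f)\ge2$, the pullback of $\psi$ to $f^*E$ is a polynomial in $R[t][a_1,\dots,a_N]$ with constant term $1$. The numerator of $a_c$ has degree at most $\deg\rho$. Hence for $\deg q\gg0$ the function $\psi(a_c)$ is a unit at $\infty_x$, which gives (b). The same degree estimate gives (c).

In (d), the closure of $a_c^{-1}(Q)$ in $W$ misses $\Lambda$ by (a). So $a_c^{-1}(Q)$ is empty by (F2) and (b).
\end{proof}

By a \emph{dominating germ at $x$} we mean a rational map $g\colon S\times\A^n\dashrightarrow X$ which is regular at $0_x$, satisfies $g(z,0)=z$, and is such that $(p,g)\colon S\times\A^n\dashrightarrow S\times X$ is \'etale at $0_x$. One obtains such a germ by composing $n$ rational sprays whose velocities span $T_x$.

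\begin{cor}\label{cor:int}
Let $X$ be projective and $g$ be a dominating germ at $x$. There is a dense open set $U_g\subset X$ with the following property. Let $f$ be a rational spray at $x$ with $f(\Lambda)\cap U_g\neq\emptyset$. Let $\gamma\in tR[t]^n$, and let $\rho\in tR[t]$ be monic and congruent to a power of $t$ modulo $\fm$. Then there is a rational spray $\sigma$ at $x$ such that
\[
\sigma\equiv g(\,\cdot\,,\gamma)\pmod\rho\qquad\text{and}\qquad\Delta(I(\sigma))\subset\Delta(I(f)).
\]
\end{cor}

\begin{proof}
By Proposition \ref{prop:ext}, $g$ extends to a rational map $\bar g\colon\bar E\dashrightarrow X$ regular along the zero section. Put $Q=I(\bar g)$, $Q'=Q\cap E$ and $U_g=U_Q$. The rational spray $f'(z,t)=f(z,\rho(z,t))$ equals $p$ on $T$, and $I(f')$ lies over $\Delta(I(f))$. The only closed point of $T$ is $0_x$, so $\gamma(T)$ misses $Q$. Apply Lemma \ref{lem:int}(d) to $f'$ and let $\sigma=\bar g\circ a_c$.
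\end{proof}

\section{Ellipticity of cones}\label{sec:cones}

In \cite[Section 2]{KZ23b} and \cite[Lemma 4.1]{DKZ26} the direction along the rulings of a cone is obtained from the degree of the polarization on complete rational orbits. The poles in Lemma \ref{lem:int} can play the same role.

\begin{prop}\label{prop:cone}
If $X$ is projective, elliptic and of positive dimension, then every punctured cone $Y$ over $X$ is elliptic.
\end{prop}

\begin{proof}
Write $Y$ as the complement of the zero section in $A^{-1}$. Let $x\in X$ be a closed point and $f$ be a regular spray at $x$. A generator of $f^*A^{-1}$ is a lift $\tilde f\colon W\to Y$ of $f$. The formula $(u\tilde f(z,0),t)\mapsto u\tilde f(z,t)$, $u\in\kk^*$, defines a regular spray of $Y$ at every point over $x$, whose velocity projects to that of $f$. By Proposition \ref{prop:loc} it suffices to find two regular sprays at $x$ with equal velocities whose lifts have different velocities.

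Take a dominating spray $s\colon E=L^{\oplus N}\to X$ with $L^{-1}$ very ample. Let $Q\subset E_\infty$ be the indeterminacy locus of its extension $\bar s\colon\bar E\dashrightarrow X$. Since $\Pic(\bar E\setminus Q)=\Pic X\oplus\mathbb ZE_\infty$, there is an isomorphism
\[
\bar s^*A^{-1}\cong p^*A^{-1}(-eE_\infty)
\]
which is the identity on the zero section. A general line in a general fiber of $\bar E$ misses $Q$ and is not contracted by $\bar s$. Hence $e>0$.

Let $f(z,t)=s(z,tc_0)$ with $c_0$ general, so that $f(\Lambda)$ meets $U_Q$. Apply Lemma \ref{lem:int} with $\rho=t^2$, $\gamma=0$ and $Q'=\emptyset$. Then $\sigma=\bar s\circ a_c$ is a regular spray, $\sigma\equiv f\pmod{t^2}$, and $a_c^*E_\infty=\operatorname{div}q$. The above isomorphism shows that $\sigma$ has a lift
\[
\tilde\sigma\equiv(q/q(0))^e\,\tilde f\pmod{t^2}.
\]
As $q'(0)\ne0$, the velocities of $\tilde\sigma$ and $\tilde f$ differ.
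\end{proof}

\section{Removable singularities of sprays}\label{sec:rem}

In this section $X$ is smooth and projective.

\begin{defi}
Let $B\subset W$ be closed and disjoint from $\Lambda$. A \emph{map with singular set $B$} is a morphism $F\colon W\setminus B\to M$ to a variety $M$ such that $F|_{W_0}$ extends to a morphism $\iota\colon X\to M$. Two such maps to $M$ are \emph{equivalent} if they agree on $W_0$ and on $\Lambda$. We call $B$ \emph{removable} if every map with singular set $B$, to any $M$, is equivalent to a morphism $W\to M$.
\end{defi}

By Proposition \ref{prop:ext}, a map with singular set $B$ extends to a morphism
\begin{equation}\label{eq:glob}
F\colon L\setminus\bar B\to M .
\end{equation}
Here $L$ is a line bundle on $X$ with a fixed identification $L|_S=W$, and the closure $\bar B$ of $B$ misses the zero section. In particular, $\bar B\to X$ has finite fibers. Its image lies in the closure $\bar\Delta\subset X$ of $\Delta=\Delta(B)$.

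\subsection{Technical lemmas}
The first lemma moves a singular set off a given subset of $S$.

\begin{lem}\label{lem:gp}
Suppose that $\Sigma(X)\cap S\subset\{x\}$. Let $D\subsetneq S$ be closed, and let $F$ be a map with singular set $B$, where $\codim\Delta(B)\ge j$. Then $F$ is equivalent to a map with singular set $B'$ such that
\[
\codim\Delta(B')\ge j\qquad\text{and}\qquad\codim(\Delta(B')\cap D)>j.
\]
\end{lem}

\begin{proof}
The generic points of $\Delta=\Delta(B)$ differ from $x$, so they lie outside $\Sigma(X)$. At each of them choose regular sprays with spanning velocities, and extend these to rank $1$ sprays on $X$ by Proposition \ref{prop:ext}. Composing them with the help of (F1), we get a morphism $\tau\colon S\times\A^N\to X$ with $\tau(z,0)=z$ such that $(p,\tau)$ is smooth at the generic points of $\Delta\times\{0\}$.

Let $C_1,\dots,C_l$ be the components of $\tau^{-1}(\bar\Delta)$ passing through $0_x$. The map $(z,a)\mapsto(\tau(z,a),a)$ is \'etale at $0_x$. So $\tau$ sends $C_i$ to the closure of a component $\Delta_i$ of $\Delta$ with $\codim C_i=\codim\Delta_i\ge j$. The set $C_i\cap\{a=0\}$ lies in $\Delta_i\times\{0\}$ and has dimension at least $\dim\Delta_i$, so it equals $\Delta_i\times\{0\}$. Thus $C_i$ contains a point where $(p,\tau)$ is smooth. Being a component of the preimage of $S\times\bar\Delta$, it dominates $S$. Therefore $\codim(C_i\cap p^{-1}(D))>j$.

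Choose $\chi\in R[a]$ which vanishes on the other components of $\tau^{-1}(\bar\Delta)$ and has $\chi(0_x)=1$. With $L$ as in \eqref{eq:glob}, let $\ell\colon S\times\A^N\to L$ be a generator of $\tau^*L$ equal to $1$ for $a=0$. The closed set
\[
B^*=\{(z,a,t)\mid t\chi(z,a)\ell(z,a)\in\bar B\}
\]
projects to $\bigcup C_i$ with finite fibers. Hence $\codim B^*\ge j+1$, and the part of $B^*$ over $D$ has codimension $\ge j+2$.

Substitute $a=t\sum m_ic_i$, where the $m_i$ generate $\fm$ and the $c_i\in\kk^N$ are general. Let $B'\subset W$ be the resulting preimage of $B^*$. Since $a=0$ on $W_0\cup\Lambda$, the set $B'$ misses $W_0\cup\Lambda$, and $F(t\chi\ell)$ is a map with singular set $B'$ equivalent to $F$. Off $W_0\cup\Lambda$ the map $(z,t,(c_i))\mapsto(z,a,t)$ is smooth. By (F3), $\codim B'\ge j+1$ and the part of $B'$ over $D$ has codimension $\ge j+2$. Now apply (F2) to each component of $B'$.
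\end{proof}

The second lemma provides a germ of a spray for which the branches of the preimage of $\Delta$ through the origin do not escape to infinity.

\begin{lem}\label{lem:near}
Let $g$ be a dominating germ at $x$. Let $\Delta,D\subset S$ be nonempty reduced closed subschemes with
\[
\codim\Delta\ge j\ge2,\qquad\codim D\ge2,\qquad\codim(\Delta\cap D)>j.
\]
Then there are $\gamma\in tR[t]^n$ and a closed subscheme $C\subset W$ such that
\begin{enumerate}[\rm(i)]
\item $C$ is finite over $S$, and $0_x$ is its only closed point;
\item near $0_x$, the scheme $C$ is the preimage of $\Delta$ under $g(\,\cdot\,,\gamma)$;
\item $\codim(p(C)\cap D)>j$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d=\dim S-j$. We work in the local scheme of $S\times\A^n$ at $0_x$. Since $(p,g)$ is \'etale, the subscheme $G=g^{-1}(\Delta)$ satisfies
\[
\dim(G\cap p^{-1}(x))\le n-2,\qquad\dim(G\cap p^{-1}(D))\le d+n-2 .
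\]
Choose general linear coordinates $a_1,\dots,a_n$ over $\kk$, and let
\[
P=\Spec A=G\cap\{a_3=\dots=a_n=0\}.
\]
Each of these equations lowers the dimension of every component not contained in $\{a=0\}$. Moreover, $G\cap\{a=0\}=\Delta$ and $\dim(\Delta\cap D)<d$. Hence
\[
P\cap p^{-1}(x)=\{0_x\},\qquad\dim(P\cap p^{-1}(D))\le d.
\]
By Zariski's Main Theorem, $A$ is the localization of a finite $R$-algebra $A'$ at a maximal ideal $\fn$.

Let $J=(a_1,a_2)A$, so that $A/J=\cO(\Delta)$. The map $(g,a_1,a_2)\colon P\to\Delta\times\A^2$ is \'etale at $0_x$, so $a_1,a_2$ form a basis of $J/\fn J$. The preimage $J'\subset A'$ of $J$ generates $J$. Since $A'/J'=\cO(\Delta)$ is local, $J'$ lies in no maximal ideal other than $\fn$. As $\kk$ is infinite, we can choose $\nu\in J'$ outside the following proper $\kk$-subspaces of $J'$:
\begin{itemize}
\item the intersections with the maximal ideals of $A'$ other than $\fn$;
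\item the preimage of $\fn J$;
\item for each $d$-dimensional component of $P\cap p^{-1}(D)$, the space of elements vanishing on it.
\end{itemize}
Then $A/\nu A=A'/\nu A'$. So $C=\Spec A/\nu A$ is local and finite over $S$, and it satisfies (iii).

After interchanging $a_1$ and $a_2$ if necessary, we have $J=(a_1,\nu)$. Then $\cO(C)/(\fm,a_1)=\kappa$, and by Nakayama's lemma $a_1$ generates the $R$-algebra $\cO(C)$. Thus $t=a_1$ embeds $C$ in $W$, and (i) holds. On $C$ we have $a_2=a_1\eta(a_1)$ for some $\eta\in R[t]$. The element $a_2-a_1\eta(a_1)$ lies in $\nu A$ but not in $\fn J$, so it generates $\nu A$. Hence (ii) holds for $\gamma=(t,t\eta(t),0,\dots,0)$.
\end{proof}

\subsection{A criterion of ellipticity}

\begin{prop}\label{prop:rem}
Suppose that $\Sigma(X)\cap S\subset\{x\}$. Let $g$ be a dominating germ at $x$, and let $f$ be a rational spray at $x$ with $\codim I(f)\ge3$ and $f(\Lambda)\cap U_g\neq\emptyset$. Then every closed subset $B\subset W$ of codimension $\ge3$ disjoint from $\Lambda$ is removable.
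\end{prop}

\begin{proof}
We show by descending induction on $j\ge2$ that $B$ is removable if $\codim\Delta(B)\ge j$. For $j\ge\dim S$ the set $B$ is empty. So let $2\le j<\dim S$. Then $D=\Delta(I(f))\cup\{x\}$ has codimension $\ge2$.

Let $F$ be a map with singular set $B$. By Lemma \ref{lem:gp} we may assume that $\Delta=\Delta(B)$ satisfies $\codim(\Delta\cap D)>j$. We may also assume $B\ne\emptyset$. Extend $F$ as in \eqref{eq:glob}.

\smallskip
\emph{Step 1. An auxiliary spray.} Take $\gamma$ and $C$ as in Lemma \ref{lem:near}, and denote the time variable there by $v$. By (i), the ideal of $C$ contains a monic polynomial congruent to a power of $v$ modulo $\fm$. Let $\rho$ be $v$ times this polynomial, and let $\sigma(z,v)$ be given by Corollary \ref{cor:int}. Then $I(\sigma)$ lies over $D$. By (ii) and Nakayama's lemma, $\sigma^{-1}(\bar\Delta)$ coincides with $C$ near $0_x$. By (i), $\sigma$ is regular along $C$.

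Choose $\chi\in R[v]$ which vanishes on $\sigma^{-1}(\bar\Delta)\setminus C$ and has $\chi(0_x)=1$. Let $\ell$ be a generator of $\sigma^*L$ equal to $1$ for $v=0$. Consider the rational map
\[
\Phi\colon S\times\A^2\dashrightarrow M,\qquad\Phi(z,v,t)=F\big(t\chi(z,v)\ell(z,v)\big).
\]
We have $\Phi(z,0,0)=\iota(z)$ and $\Phi(x,0,t)=F(x,t)$. The map $\Phi$ is regular outside the closed sets
\[
\Gamma_1=I(\sigma)\times\A^1\qquad\text{and}\qquad\Gamma_2=\{t\chi\ell\in\bar B\}\subset C\times\A^1 .
\]
Let $N\subset W$ be the image of $\Gamma_2$ under $(z,v,t)\mapsto(z,t)$. By (i), $N$ is closed and misses $\Lambda$. Furthermore,
\begin{equation}\label{eq:gamma}
\begin{aligned}
&\Gamma_1\text{ lies over }D\text{ and misses }\{v=0\},\\
&\Gamma_2\text{ lies over }N\text{ and misses }\{v=1\}.
\end{aligned}
\end{equation}
So we want to put $v=0$ over $D$ and $v=1$ over $N$. These requirements conflict only on $B_1=N\cap(D\times\A^1)$. This set lies over $p(C)\cap D$. By (iii) and the induction hypothesis, $B_1$ is removable.

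\smallskip
\emph{Step 2. Avoiding $B_1$.} Replace $\Gamma_1,\Gamma_2,N$ by their closures over a neighborhood $V$ of $x$, and $D$ by its closure $\bar D$ in $X$. If $V$ is small enough, then \eqref{eq:gamma} persists, $N$ misses $V\times\{0\}$, and $\Phi$ is regular off $\Gamma_1\cup\Gamma_2$. Proposition \ref{prop:ext} yields a line bundle $L'$ on $X$, trivialized over $V$, such that $N$ is closed in $L'$, the $\Gamma_i$ are closed in $L'\oplus L'$, and $\Phi$ is regular on $(L'\oplus L')\setminus(\Gamma_1\cup\Gamma_2)$.

The variety $M'=L'\setminus(N\cap p^{-1}(\bar D))$ contains the zero section. So the inclusion $W\setminus B_1\to M'$ is a map with singular set $B_1$. Hence there is a morphism $\theta\colon W\to M'$ which restricts to the inclusion on $W_0$ and on $\Lambda$.

\smallskip
\emph{Step 3. The choice of $v$.} Let $\phi=p\circ\theta\colon W\to X$. The closed subsets
\[
W_1=\phi^{-1}(\bar D)\cup W_0\qquad\text{and}\qquad W_2=\theta^{-1}(N)
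\]
of the affine scheme $W$ are disjoint. Also $\Lambda\subset W_1$ and $\phi(W_2)\subset V$. Choose a section $w$ of $\phi^*L'$ equal to $0$ on $W_1$ and to $1$ on $W_2$. By \eqref{eq:gamma}, the image of $(w,\theta)\colon W\to L'\oplus L'$ misses $\Gamma_1\cup\Gamma_2$. Therefore $\Phi\circ(w,\theta)$ is a morphism $W\to M$, and it is equivalent to $F$.
\end{proof}

\begin{thm}\label{thm:crit}
A smooth projective variety $X$ is elliptic provided that the following hold at every point $x$ of the scheme $X$:
\begin{enumerate}[\rm(i)]
\item the velocities of rational sprays at $x$ span $T_x$;
\item for every dense open $U\subset X$ there is a rational spray $f$ at $x$ with $\codim I(f)\ge3$ and $f(\Lambda)\cap U\ne\emptyset$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\Sigma(X)\neq\emptyset$, and let $x$ be the generic point of one of its components. Then $\Sigma(X)\cap S=\{x\}$. By (i) there is a dominating germ $g$ at $x$. Choose $f$ as in (ii) for $U=U_g$. By Corollary \ref{cor:int} with $\rho=t^2$, every vector in $T_x$ is the velocity of a rational spray $\sigma$ with $\codim I(\sigma)\ge3$. By Proposition \ref{prop:rem}, $\sigma$ is equivalent to a regular spray, which has the same velocity. This contradicts $x\in\Sigma(X)$. So $\Sigma(X)=\emptyset$, and Proposition \ref{prop:loc} applies.
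\end{proof}

\begin{rem}
If $I(f)$ has codimension $2$, then $D$ is a divisor, and $p(C)\cap D$ is in general as large as $\Delta$. The induction then makes no progress. This is why the Question in the Introduction remains open.
\end{rem}

\section{Cones over blown-up elliptic varieties}\label{sec:blow}

Let $\pi\colon X\to X_0$ be a birational morphism of smooth projective varieties with center $Z$, where $X_0$ is elliptic. Unless stated otherwise, Notation \ref{nota} refers to a point $x$ of $X$. Fix a dominating spray $s\colon E=L^{\oplus N}\to X_0$ with $L^{-1}$ very ample. Let $E^\circ\subset E$ be the open neighborhood of the zero section where $(p,s)\colon E\to X_0\times X_0$ is smooth. Consider
\[
\cE=\{(a,z)\in E^\circ\times X\mid s(a)=\pi(z)\}
\]
with the projections $p(a,z)=p(a)$ and $r(a,z)=z$. The morphism $(p,r)\colon\cE\to X_0\times X$ is smooth. Define $\beta\colon S\to\cE$ by $\beta(z)=(0_{\pi(z)},z)$.

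\subsection{Finite multisections}
To leave the exceptional divisor, a spray must be prescribed along the whole locus where its orbits cross that divisor. We arrange for this locus to be finite over $S$. The argument is related to the construction of finite quasi-sections in \cite{GLL15}. Re-embedding a thickened divisor in an affine space is the device behind Gabber's presentation lemma; cf.\ also \cite{Ban24}.

\begin{lem}\label{lem:multi}
Let $H\subset X$ be a reduced divisor containing $x$. There is a dense open set $U_H\subset X_0$ with the following property. Let $f\colon W\to X_0$ be a morphism with $f|_{W_0}=\pi$ and $f(\Lambda)\cap U_H\ne\emptyset$. Let $k\ge1$, and let $\Theta\subsetneq T_x$ be a subspace. Then there are a monic $\lambda\in R[t]$ with $\lambda(0_x)=0$, a monic $\mu\in tR[t]$, and a morphism
\[
e\colon T=\{t\lambda^{k+1}=0\}\to\cE
\]
such that
\begin{enumerate}[\rm(i)]
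\item $p\circ e=f(\,\cdot\,,\mu)|_T$ and $e|_{W_0}=\beta$;
\item the ideal of $H$ pulls back under $r\circ e$ to $(\lambda)$;
\item $\partial_t(r\circ e)(0_x)\notin\Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\cH=r^{-1}(H)$. Its dense open subset $\cH^\circ=r^{-1}(H_{\rm reg})$ is smooth over $X_0$ of relative dimension $N-1$. Embed $\cE$ over $X_0$ as a locally closed subvariety of some $X_0\times\PP^l$, and let $\bar\cH$ be the closure of $\cH$. Let $U_H$ be the set over which the fibers of $\bar\cH\setminus\cH^\circ$ have dimension $\le N-2$.

Denote the coordinate on $W$ by $v$ for the moment, and let the subscript $W$ denote base change by $f$. Then $\beta$ is a section of $\cE_W$ over $W_0$. Put $b=\beta(x)$.

\smallskip
\emph{Step 1. Cutting by hyperplanes.} Consider the $R[v]$-module of linear forms on $W\times\PP^l$ vanishing on $\beta(S)$. Over $0_x$ it gives all forms vanishing at $b$. Over the generic point $\xi$ of $\Lambda$ it spans all forms. Take $N-1$ general $\kk$-linear combinations of its generators. Let $\cS\subset\cE_W$ be their zero scheme and $P=\cS\cap\cH_W$. By Bertini's theorem and (F3) the following hold.
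\begin{itemize}
\item At $b$, the map $\cS\to W$ is smooth of relative dimension $1$, and $P\to W$ is quasi-finite. The tangent line at $b$ to the fiber of $\cS\to W$ is not sent into $\Theta$ by $dr$.
\item Over $\xi$, the chosen linear subspace meets $\bar\cH_W$ only in $\cH_W^\circ$, and transversally. By properness the same holds over a neighborhood $W'$ of $\xi$. So $P$ is finite and \'etale over $W'$.
\end{itemize}
Shrink $\cS$, keeping $b$ and $P|_{W'}$, so that $\cS\to W$ is smooth of relative dimension $1$ and $P\to W$ is quasi-finite.

\smallskip
\emph{Step 2. The last cut.} By Zariski's Main Theorem, $P$ is a dense open subscheme of a scheme $\bar P$ finite over $S\times\PP^1$. Over $W'$ we have $\bar P=P$. Thus only finitely many points of the closed fiber $\bar P_x$ do not lie over $W'$. Choose a finite set $\Xi\subset\bar P_x\setminus\{b\}$ of closed points which contains all of them other than $b$ and meets each one-dimensional component of $\bar P_x$.

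Let $\fn$ and $\fb$ be the ideals of $b$ and $\beta(S)$ in $\cS$. The subscheme of $P$ defined by $\fn\fb$ is finite over $S$, with $b$ as its only closed point. So it is closed in $\bar P$ and misses $\Xi$. The pullback of $\cO_{\PP^1}(1)$ is ample on $\bar P$ and trivialized on $P$. Hence a high power of it has a section $\nu$ which equals $v$ on this subscheme and has no zero in $\Xi$. The zero scheme $T_1$ of $\nu$ is finite over $S$ and lies in $P$. It contains $b$, and its other closed points lie over $W'$.

Replace $\cS$ by its semilocalization at the closed points of $T_1$, and let $h$ be an equation of $P$ there. Lift $\nu$ to a function $\tilde\nu\in v+\fn\fb$. On the closed fiber of $\cS\to S$ we have $d\tilde\nu=dv\ne0$ at $b$, while $dh\ne0$ at the other closed points. Adding to $\tilde\nu$ a suitable element of $h\fn\fb$, we get $d\tilde\nu\ne0$ at these points too. Then $\cC=\{\tilde\nu=0\}$ is a localization of a smooth curve over $S$. It contains $\beta(S)$, and $\cC\cap\{h=0\}=T_1$.

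\smallskip
\emph{Step 3. A new coordinate.} The relative Cartier divisors $T_1$ and $T=\beta(S)+(k+1)T_1$ on $\cC$ are finite and flat over $S$. The closed fiber of $T$ is a finite subscheme of a smooth curve over a field of characteristic zero, so it embeds in $\A^1_\kappa$. By Nakayama's lemma some function $t$ embeds $T$ in $S\times\A^1$. Subtracting an element of $R$, we may assume that $\beta(S)=\{t=0\}$.

Now $T_1$ is defined by a monic polynomial $\lambda$. The polynomial $t\lambda^{k+1}$ vanishes on $T$, and comparing degrees we see that it defines $T$. Write $v|_T=\mu(t)$ with $\mu\in tR[t]$. Adding a multiple of $t\lambda^{k+1}$, we make $\mu$ monic. The natural map $e\colon T\to\cE$ satisfies (i) and (ii). It satisfies (iii) because the closed fiber of $\cC$ is tangent at $b$ to the fiber of $\cS\to W$.
\end{proof}

\subsection{Lifting sprays}
The next lemma is needed only for Theorem \ref{mthm}(b).

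\begin{lem}\label{lem:complete}
Suppose that $X_0$ has the complete-orbit property. For every closed point $x_0\in X_0$ and every dense open $U\subset X_0$ there is a complete spray $f$ at $x_0$ with $f(x_0,\infty)\in U$.
\end{lem}

\begin{proof}
Let $f_i\colon V\times\PP^1\to X_0$ have velocities spanning $T_{x_0}X_0$. After shrinking $V$, Proposition \ref{prop:ext} extends $f_i$ to a spray on a line bundle $L_i$ with very ample dual. The indeterminacy locus $Q$ of $f_i\colon\bar L_i\dashrightarrow X_0$ lies at infinity and over $X_0\setminus V$. So $x_0\in U_Q$.

Let $O$ be the set of values $f(x_0,1)$ of complete sprays $f$ at $x_0$. It contains $x_0$. Given such an $f$, apply Lemma \ref{lem:int} to $L_i$ with $Q'=\emptyset$, $\rho=t(t-1)$, and $\gamma$ zero at $t=0$ and arbitrary at $t=1$. Then $f_i\circ a_c$ is again a complete spray. Hence $f_i(z,t)\in O$ for all $z\in O\cap V$ and $t\in\kk$. Since the velocities span, $O$ is dense. Choose $f$ with $f(x_0,1)\in U$ and reparametrize $\PP^1$.
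\end{proof}

\begin{prop}\label{prop:lift}
Let $x$ be a point of the scheme $X$, let $U\subset X$ be dense and open, and let $\Theta\subsetneq T_x$ be a subspace. There is a rational spray $\sigma$ at $x$, with velocity outside $\Theta$, such that
\[
\sigma(\Lambda)\cap U\ne\emptyset\qquad\text{and}\qquad\codim I(\sigma)\ge\codim Z.
\]
If $X_0$ has the complete-orbit property and $x$ is closed, then $\sigma$ can be chosen complete.
\end{prop}

\begin{proof}
If $x$ is the generic point, then $W$ is a line over a field, and the sprays of $X_0$ lift to $X$. Otherwise, write $\pi$ as the blowup of an ideal sheaf $\cI$, see \cite[Theorem II.7.17]{Har77}. Choose a reduced divisor $H\ni x$ and $k\ge1$ with $\cO_X(-kH)\subset\cI\cO_X$.

Let $Q$ be the indeterminacy locus of $\pi^{-1}\circ s\colon\bar E\dashrightarrow X$. It contains no fiber, since $s$ is dominant on every fiber. Put $Q'=E\setminus E^\circ$. Trivialize $\pi^*E$ over $S$ and let $f(z,t)=s(\pi(z),tc_0)$ with $c_0$ general, so that $f(\Lambda)$ meets $U_Q\cap U_H$. Take $\lambda,\mu,e$ as in Lemma \ref{lem:multi}. Apply Lemma \ref{lem:int} to $f(\,\cdot\,,\mu)$, with $\rho=t\lambda^{k+1}$ and with $\gamma$ the $E$-component of $e$. Put
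\[
\phi=s\circ a_c\qquad\text{and}\qquad\sigma=\pi^{-1}\circ\phi .
\]
At a fixed point of $\Lambda$ where $\rho q\ne0$, the value of $a_c$ is a general point of the fiber. So these rational maps are well defined and $\sigma(\Lambda)$ meets $U$. By Lemma \ref{lem:int}(a), $\sigma$ is regular on $\Lambda\setminus T$.

Let $w\in\Lambda\cap T$, so that $\lambda(w)=0$. Near $w$ the map $\phi$ is regular and congruent to $\pi\circ r\circ e$ modulo $\rho$. Choose local generators $h_0,\dots,h_l$ of $\cI$ such that $h_0$ generates $\cI\cO_X$ at $r(e(w))$. In $\cO_{W,w}/(\rho)$ the element $\phi^*h_0$ divides all the $\phi^*h_i$. It also divides $\lambda^k$, by Lemma \ref{lem:multi}(ii). Thus
\[
\lambda^k(1-\alpha t\lambda)\in(\phi^*h_0)\qquad\text{for some }\alpha\in\cO_{W,w}.
\]
Hence in $\cO_{W,w}$ itself, $\phi^*h_0$ divides $\lambda^k$, then $\rho$, and then every $\phi^*h_i$. So $\sigma$ is regular at $w$. The quotients $\phi^*h_i/\phi^*h_0$ agree with $(r\circ e)^*(h_i/h_0)$ modulo $\rho/\phi^*h_0$, which is a multiple of $t\lambda$. Therefore $\sigma\equiv r\circ e\pmod{t\lambda}$. It follows that $\sigma$ is a rational spray at $x$ with velocity outside $\Theta$.

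Let $\Omega\subset W\times\A^N$ be the open set of pairs $(w,c)$ with $(\rho q)(w)\ne0$ and $a_c(w)\in E^\circ$. The map
\[
\Omega\to W\times X_0,\qquad(w,c)\mapsto(w,s(a_c(w)))
\]
is smooth. By (F3), for general $c$ the set $\Omega_c\cap\phi^{-1}(Z)$ has codimension at least $\codim Z$. By (F2) and Lemma \ref{lem:int}(b), this set contains $I(\sigma)$. This proves the first assertion.

For the second, take for $f$ the pullback of a complete spray at $\pi(x)$ whose value at infinity lies in $(U_Q\cap U_H)\setminus Z$; see Lemma \ref{lem:complete}. Since $\mu$ is monic, $f(\,\cdot\,,\mu)$ is regular at $\infty_x$ with the same value. By Lemma \ref{lem:int}(c), $\phi$ is regular at $\infty_x$ and $\phi(\infty_x)\notin Z$. Hence $\sigma$ is complete.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{mthm}]
In case (a), Proposition \ref{prop:lift} provides both conditions of Theorem \ref{thm:crit}, so $X$ is elliptic.

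In case (b), $X_0$ is elliptic by Proposition \ref{prop:loc}. By Proposition \ref{prop:lift}, the velocities of complete sprays span the tangent space at every closed point of $X$. So $X$ has the complete-orbit property and is elliptic.

In both cases the punctured cones over $X$ are elliptic by Proposition \ref{prop:cone}.
\end{proof}

\subsection{Examples}

\begin{exa}
Let $X_0$ be any elliptic projective variety of dimension $\ge3$. Theorem \ref{mthm}(a) applies to every sequence of smooth blowups whose centers lie over a finite subset of $X_0$. The later centers may be infinitely near points, or subvarieties of the exceptional divisors of any codimension. This contains the second case of \cite[Theorem 0.1]{KZ23b}.
\end{exa}

\begin{exa}
Suppose that every closed point $x\in X_0$ has a neighborhood isomorphic to an open subset of $\A^n$. The resulting map $\PP^n\dashrightarrow X_0$ is regular along a general line through $x$, hence along the nearby parallel lines; cf.\ \cite{AKZ24}. So $X_0$ has the complete-orbit property. This covers rational surfaces, the first case of \cite[Theorem 0.1]{KZ23b}.

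The sprays constructed in \cite[Section 2]{DKZ26} on smooth cubic hypersurfaces and quartic double spaces are complete as well. So Theorem \ref{mthm}(b) applies, for instance, to any sequence of blowups of points and smooth curves on a smooth quartic double solid.
\end{exa}

\section{Appendix: Gromov's extension lemma for rational maps}

We adapt the argument of \cite[3.5.B]{Gro89} and \cite[Appendix B]{KZ23b}.

\begin{proof}[Proof of Proposition \ref{prop:ext}]
Cover $X$ by finitely many affine open sets $\omega$ such that $H|_\omega=\operatorname{div}h$ and $\iota(\omega)$ lies in an affine open subset $M_0\subset M$. It suffices to treat one such $\omega$. Let $y_1,\dots,y_l$ generate $\cO(M_0)$.

Consider the points of $\omega_h\times\A^r$ which lie in $\Gamma$, or in $I(F)$, or are sent by $F$ outside $M_0$. They form a closed set disjoint from $\omega_h\times\{0\}$. So this set lies in the zero locus of a polynomial $\psi\in\cO(\omega_h)[a]$ with $\psi(0)=1$. Off this locus,
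\[
y_i\circ F=y_i\circ\iota+\psi_i/\psi^{d_i},\qquad\text{where }\psi_i\in\cO(\omega_h)[a]\text{ and }\psi_i(0)=0.
\]
The fiber coordinates $a'$ of $L^{\oplus r}|_\omega$ are given by $a=h^ka'$. For $k\gg0$ the polynomials $\psi-1$ and $\psi_i$ belong to $h\cO(\omega)[a']$. Then $\{\psi\ne0\}$ is a neighborhood of $\{h=0\}$ in $L^{\oplus r}|_\omega$ which misses $\Gamma$. The displayed formulas define $F$ on this neighborhood, and they give $F=\iota\circ p$ for $h=0$.
\end{proof}

\end{document}
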